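\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{dft}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\cro}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Sun}{\mathbf{S}^1}
\newcommand{\R}{\mathbf{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\om}{\omega}
\newcommand{\vphi}{\varphi}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

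\title[A short proof of the quenched CLT for rotators]{A short proof of the
quenched central limit theorem for plane rotators in random media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N$ diffusions on the circle in mean-field interaction, each
carrying its own random parameter, as in the Kuramoto model. Lu\c{c}on proved
that the law of the fluctuations of the empirical measure, computed for a fixed
sample of the parameters, converges in law to the law of an Ornstein--Uhlenbeck
process with a random initial mean. We give a short proof of this theorem. It
rests on one It\^o identity, written for the solution of the backward linearized
equation. This identity bounds its own remainder, and then yields the quenched
characteristic function. The proof needs no coupling, no Sobolev estimate and no
preliminary law of large numbers, and it removes the moment condition on the
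disorder.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the fluctuations of $N$ rotators on the circle
$\Sun=\R/2\pi\mathbf{Z}$ which evolve according to
\begin{equation}\label{eq:sde}
\mathrm{d}x^{j,N}_t=\frac1N\sum_{l=1}^N b(x^{j,N}_t,x^{l,N}_t,\om_l)\dd t
+c(x^{j,N}_t,\om_j)\dd t+\mathrm{d}B^j_t,\qquad t\in[0,T],\quad 1\le j\le N.
\end{equation}
The $B^j$ are independent Brownian motions, and the \emph{disorder}
$(\om)=(\om_j)_{j\ge1}$ is an i.i.d.\ sequence with law $\mu$. The noisy
Kuramoto model is the case where $b(x,y,w)$ is a multiple of $\sin(y-x)$ and
$c(x,w)=w$. As $N\to\infty$, the empirical measure $\nu^N_t$ of the pairs
$(x^{j,N}_t,\om_j)$ approaches the solution $P_t$ of a McKean--Vlasov equation.
We study the process $\eta^N=\sqrt N(\nu^N-P)$.

Dai Pra and den Hollander \cite{DdH} obtained Gaussian fluctuations in the
\emph{averaged} model, where one integrates over the disorder. Lu\c{c}on
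\cite[Theorem~2.10]{L11} treated the \emph{quenched} model, where the disorder
is fixed. He showed that the law of $\eta^N$ then remains random in the limit:
it converges in law to the law of an Ornstein--Uhlenbeck process whose initial
mean is Gaussian. The long-time effect of this mean is studied in \cite{L14}.
Fluctuation theorems for spatial interactions and for random graphs can be found
in \cite{LS,CLP}.

The proof in \cite{L11}, the only one we know for the quenched statement,
follows Hitsuda and Mitoma \cite{HM} and Fernandez and M\'el\'eard \cite{FM}.
The rotators are coupled to independent non-linear processes, with errors that
depend on the disorder. These errors are carried through a scale of weighted
Sobolev spaces to obtain tightness. The martingale part and the initial value
are then identified, and one passes to the limit in the equation after a
Skorokhod representation.

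\medskip
Our purpose is to give a shorter proof. We test $\eta^N$ against the solution of
the backward linearized equation. This writes $\cro{\eta^N_t}{f}$ as an initial
term plus a martingale plus a quadratic remainder, and two observations complete
the argument.
\begin{enumerate}
\item The remainder is bounded by the fluctuations of the Fourier coefficients
of $b$. Taking these coefficients as test functions closes a Gronwall
inequality. Hence the identity gives the a priori bound and the law of large
numbers by itself. Only one derivative in the angle is estimated uniformly, and
none in the disorder, which is why $\mu$ needs no moment.
\item All estimates can be made in the averaged model. The disorder is frozen
only once, to compute a characteristic function. In the limit, that function
depends on the disorder only through a normalized sum of i.i.d.\ variables, to
which the classical central limit theorem applies.
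\end{enumerate}

The backward linearized equation is a known tool for systems without disorder,
and we claim no credit for it. The closest work is that of Podolskij and
Wunderlich \cite{PW}. They derive a martingale representation for
time-integrated functionals from estimates in weighted Schauder spaces, and
conclude with a martingale central limit theorem. Delgadino, Gvalani and
Rosenzweig \cite{DGR} use the backward flow, together with entropy bounds, for
singular interactions at finitely many times. The representation of the limit
through this flow appears in Bernou and Duerinckx \cite{BD} and in Duerinckx and
Jabin \cite{DJ}. A non-linear counterpart is the master equation used by
Jourdain and Tse \cite{JT}. Other routes to the theorem without disorder go
through Girsanov's formula \cite{ST} or Tanaka's pathwise method \cite{T,CDFM}.
These works do not address the quenched law. The exponential martingale and the
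method of moments for random measures, which we use at the end, are classical.

Section~\ref{sec:main} contains the hypotheses and the statement, and
Section~\ref{sec:proof} contains the proof. No result of \cite{L11} is used.

\section{Notations and main results}\label{sec:main}

\subsection{Notations}
\begin{itemize}
\item Points of $\Sun\times\R$ are written $(x,w)$, and a prime denotes
$\partial_x$.
\item $\mC^\infty$ is the space of smooth functions on $\Sun\times\R$, with
locally uniform convergence of all derivatives. $\mC_c^\infty$ is the subspace
of compactly supported functions, $\mS$ is the Schwartz space and $\mS'$ is its
dual.
\item For $f\in\mC^\infty$, put $[f](w)=\sup_x|f(x,w)|+\sup_x|f'(x,w)|$ and
\[
\|f\|=\sup_w\,[f](w),\qquad
\|f\|_\mu=\Big(\int[f]^2\dd\mu\Big)^{1/2}\le\|f\|,\qquad
\mB=\{f\in\mC^\infty:\|f\|<\infty\}.
\]
\item $\mM_1(E)$ is the set of probability measures on $E$, with the weak
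topology.
\item $\bE$ is the expectation at fixed disorder and $\bbE$ is the expectation
over the disorder. The norm $\|Z\|_r$ of a random variable is its $L^r$ norm
with respect to \emph{all} the randomness.
\item $\kappa$ is a constant depending only on $b$, $c$ and $T$, whose value may
vary.
\end{itemize}

\subsection{The model}
The initial positions $\xi^j=x_0^{j,N}$ in \eqref{eq:sde} are i.i.d.\ with law
$\lambda$. The sequences $(\xi^j)$, $(B^j)$ and $(\om_j)$ are independent. The
laws $\lambda$ and $\mu$ are arbitrary, and we assume
\begin{equation}\label{eq:H}\tag{$H$}
\begin{cases}
b\text{ is smooth and bounded, and so are all its derivatives},\\
c\in\mC^\infty,\quad c'\text{ is bounded},\quad
|c(x,w)|\le\kappa(1+|w|)^\alpha\text{ for some }\alpha\ge0.
\end{cases}
\end{equation}

\begin{rem}
The hypotheses of \cite[Theorem~2.10]{L11} imply \eqref{eq:H}. There, $b$ is as
above, and $c$ is smooth and Lipschitz in $x$ uniformly in $w$. Moreover
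$\sup_x|c|^2$ and $\sup_x|\partial_wc|^2$ are integrable against
$(1+|w|^{2\alpha})^{-1}\dd w$. The growth bound thus follows from
$|c(x,w)|\le\int_w^{w+1}(|c|+|\partial_wc|)(x,v)\dd v$ and the Cauchy--Schwarz
inequality. We do not need the further condition $\int|w|^{4\alpha}\dd\mu<\infty$
of \cite{L11}. In particular, the Kuramoto model with Cauchy frequencies is
covered.
\end{rem}

For a finite signed measure $u$, let $b[x,u]=\cro{u}{b(x,\cdot,\cdot)}$. The
McKean--Vlasov limit $P$ is given by the non-linear process
\begin{equation}\label{eq:nonlin}
\mathrm{d}\bar x_t=\big(b[\bar x_t,P_t]+c(\bar x_t,\om_1)\big)\dd t
+\mathrm{d}B^1_t,\qquad \bar x_0=\xi^1,\qquad
P_t=\text{law of }(\bar x_t,\om_1),
\end{equation}
which exists and is unique (see \S\ref{sec:backward}). By It\^o's formula, $P$
solves the weak McKean--Vlasov equation that defines the limit in \cite{L11}.
We set
\[
\nu^N_t=\frac1N\sum_{j=1}^N\delta_{(x^{j,N}_t,\om_j)},\qquad
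\eta^N_t=\sqrt N(\nu^N_t-P_t).
\]
Let $\mH_N$ be the law of $\eta^N$ at fixed disorder. As a function of $(\om)$,
it is a random element of $\mM_1(\mC([0,T],\mS'))$.

\subsection{Main results}
Put $a_s(x,w)=b[x,P_s]+c(x,w)$. The linearized operator is $\mL_s=A_s+K_s$,
where
\[
A_sf=\tfrac12f''+a_sf',\qquad
K_sf(y,w)=\int f'(x,v)\,b(x,y,w)\,P_s(\mathrm{d}x,\mathrm{d}v).
\]
With $\bar f(w)=\int f(x,w)\lambda(\mathrm{d}x)$, define the covariances
\[
\Gamma_1(f,g)=\int\Cov_\lambda\big(f(\cdot,w),g(\cdot,w)\big)\,\mu(\mathrm{d}w),
\qquad \Gamma_2(f,g)=\Cov_\mu(\bar f,\bar g).
\]

The function $K_s\vphi$ need not decay in $w$, so the action of $\mL_s^*$ on
$\mS'$ requires a definition. Fix a smooth, compactly supported
$\chi:\R\to[0,1]$ equal to $1$ on $[-1,1]$. Fix also $r_n\uparrow\infty$ with
$\mu(|w|>r_n)\le4^{-n}$, and let $\chi_n(w)=\chi(w/r_n)$.

\begin{dft}\label{def:sol}
Let $u,z\in\mC([0,T],\mS')$. We say that $u$ solves
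$u_t=z_t+\int_0^t\mL_s^*u_s\dd s$ if the following two conditions hold. First,
the functions $(s,x)\mapsto\cro{u_s}{\chi_nb(x,\cdot,\cdot)}$ converge in
$L^1([0,T],\mC(\Sun))$; their limit is denoted by $b[x,u_s]$. Second, for all
$t\le T$ and $\vphi\in\mC_c^\infty$,
\begin{equation}\label{eq:weak}
\cro{u_t}{\vphi}=\cro{z_t}{\vphi}
+\int_0^t\Big(\cro{u_s}{A_s\vphi}+\cro{P_s}{\vphi'\,b[\cdot,u_s]}\Big)\dd s.
\end{equation}
\end{dft}

\begin{rem}
The last term in \eqref{eq:weak} is the limit of $\cro{u_s}{\chi_nK_s\vphi}$.
In \cite{L11}, the equation is read in the dual of a Sobolev space with weight
$(1+|w|^{2\alpha})^{-1}$. This Sobolev space contains the functions
$b(x,\cdot,\cdot)$ for every admissible $b$ when $\alpha>1/2$, and then
$\chi_nb(x,\cdot,\cdot)\to b(x,\cdot,\cdot)$ in it, uniformly in $x$. A solution
in that sense is therefore a solution in ours. By the uniqueness proved below,
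it is the one we construct.
\end{rem}

\begin{theo}[Quenched fluctuations]\label{th:main}
Assume \eqref{eq:H}. Let $C$, $Y$ and $W$ be independent centered Gaussian
processes. The covariances of $C$ and $Y$ are $\Gamma_2$ and $\Gamma_1$, and
\[
\Cov\big(W_s(\vphi),W_t(\psi)\big)=\int_0^{s\wedge t}\cro{P_r}{\vphi'\psi'}\dd r.
\]
Write $\om$ for the randomness of $C$, and set $X(\om)=C(\om)+Y$.
\begin{enumerate}
\item For almost every $\om$, the Ornstein--Uhlenbeck equation
\begin{equation}\label{eq:OU}
\eta^\om_t=X(\om)+\int_0^t\mL_s^*\eta^\om_s\dd s+W_t
\end{equation}
has a solution in $\mC([0,T],\mS')$, which is unique pathwise and in law. Call
its law $\mH(\om)$.
\item As $N\to\infty$, the random variable $(\om)\mapsto\mH_N$ converges in law
in $\mM_1(\mC([0,T],\mS'))$ to the random variable $\om\mapsto\mH(\om)$.
\end{enumerate}
\end{theo}

\begin{rem}
The proof shows that $\mH(\om)$ is a fixed centered Gaussian measure translated
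by a random path $m(\om)$. Both are given by formula \eqref{eq:limit}.
\end{rem}

\section{Proof of the fluctuations result}\label{sec:proof}

We begin with two standard tools: a space of paths and the backward equation.
The second one gives the limit process explicitly. The particle system appears
only in \S\ref{sec:quenched}.

Throughout, $(\tau_k)$ lists the functions $1,\cos nx,\sin nx$ ($n\ge1$), and we
expand $b$ in its first variable:
\begin{equation}\label{eq:fourier}
b(x,y,w)=\sum_k\tau_k(x)\,b_k(y,w),\qquad |\tau_k|\le1,\qquad
\sum_k\|b_k\|<\infty.
\end{equation}
As $b$ is smooth with bounded derivatives, every derivative of this series
converges uniformly.

\subsection{Distribution spaces}
By \eqref{eq:H},
\[
p(\vphi)=\|\vphi\|+\sup_{s\le T}\|\mL_s\vphi\|
\]
is a continuous seminorm on $\mS$. The growth of $c$ matters only for this fact.
The next lemma, in the spirit of Mitoma's criterion \cite{M}, lets us work in a
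Polish space.

\begin{lem}\label{lem:paths}
There are a separable Banach space $E$, continuously injected in
$\mC([0,T],\mS')$, and a function $F:E\to[0,\infty]$ with compact sublevel sets,
such that the following holds. Let $\zeta_t(\vphi)$ be random variables, linear
in $\vphi\in\mS$, with
\begin{equation}\label{eq:kolm}
\|\zeta_0(\vphi)\|_4\le\kappa\,p(\vphi),\qquad
\|\zeta_t(\vphi)-\zeta_s(\vphi)\|_4\le\kappa\,p(\vphi)\,|t-s|^{1/2}.
\end{equation}
Then $\zeta$ has a version in $E$, and $\|F(\zeta)\|_1$ is bounded in terms of
$\kappa$, $p$ and $T$ only.
\end{lem}

\begin{proof}
Let $(e_n)_{n\ge1}$ be the orthonormal basis of $L^2(\Sun\times\R)$ formed by
products of trigonometric and Hermite functions, listed by increasing total
degree. Taking coefficients $\vphi\mapsto(\hat\vphi_n)$ is an isomorphism from
$\mS$ onto the space of rapidly decreasing sequences (Fourier series and
\cite[Theorem~V.13]{RS}). Hence $p(e_n)=O(n^q)$ for some $q$. For a sequence
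$u=(u_n)$ in $\mC([0,T],\R)$, put
\[
\|u\|_E=\sum_nn^{-q-3}\|u_n\|_\infty,\qquad
F(u)=\sum_nn^{-q-2}\|u_n\|_{\mC^{1/5}},
\]
where $\|\cdot\|_{\mC^{1/5}}$ is the H\"older norm. Let
$E=\{u:\|u\|_E<\infty\}$. The formula
$\cro{u_t}{\vphi}=\sum_n\hat\vphi_nu_n(t)$ injects $E$ continuously in
$\mC([0,T],\mS')$. The sets $\{F\le R\}$ are compact in $E$ by the
Arzel\`a--Ascoli theorem.

Under \eqref{eq:kolm}, Kolmogorov's criterion \cite[Theorem~I.2.1]{RY} gives a
version $u_n$ of $t\mapsto\zeta_t(e_n)$ whose $\mC^{1/5}$ norm has expectation
$O(p(e_n))=O(n^q)$. Summing over $n$ bounds the expectation of $F(u)$. Finally
$\cro{u_t}{\vphi}=\zeta_t(\vphi)$ a.s., since $\zeta_t$ is linear and continuous
from $\mS$ to $L^4$.
\end{proof}

\subsection{The non-linear process and the backward equation}\label{sec:backward}
Equation \eqref{eq:nonlin} is solved by the usual fixed point argument
\cite{S}. Consider the continuous functions $\beta_t(x)$ whose Lipschitz
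constant in $x$ is at most that of $b$. Let $x^\beta$ solve \eqref{eq:nonlin}
with $\beta_t$ in place of $b[\cdot,P_t]$, and let $P^\beta_t$ be the law of
$(x^\beta_t,\om_1)$. Gronwall's lemma gives
$|x^\beta_t-x^\gamma_t|\le\kappa\int_0^t\|\beta_s-\gamma_s\|_\infty\dd s$. So an
iterate of $\beta\mapsto b[\cdot,P^\beta]$ is a contraction, and its fixed point
yields $P$. The path $P$ is weakly continuous, and the second marginal of $P_t$
is $\mu$.

Let $U_{s,t}f(x,w)=\bE f(x_t,w)$, where
$\mathrm{d}x_r=a_r(x_r,w)\dd r+\mathrm{d}B_r$ and $x_s=x$. The process
$x_r-B_r$ solves an ordinary differential equation. Hence $x_t$ is smooth in
$(x,w)$, its derivatives have deterministic bounds on compact sets, and
$|\partial_xx_t|\le e^{T\sup|a'|}$. It follows that $(s,t,f)\mapsto U_{s,t}f$ is
continuous with values in $\mC^\infty$, that Kolmogorov's equation
$\partial_sU_{s,t}f=-A_sU_{s,t}f$ holds, and that
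\begin{equation}\label{eq:U}
[U_{s,t}f](w)\le\kappa\,[f](w)\qquad\text{for all }w.
\end{equation}
As for $K_s$, its definition shows that, for every partial derivative $D$ of
order $\ge0$,
\begin{equation}\label{eq:K}
\sup|DK_sf|\le\kappa_D\cro{P_s}{|f'|}\le\kappa_D\|f\|_\mu.
\end{equation}

\begin{lem}\label{lem:V}
Let $f\in\mB$ and $t\le T$. There is a unique $\mC^1$ path
$s\in[0,t]\mapsto f_s\in\mC^\infty$, bounded for $\|\cdot\|$, such that
$\partial_sf_s+\mL_sf_s=0$ and $f_t=f$. Write $f_s=V_{s,t}f$. Then
\begin{gather}
\|V_{s,t}f\|\le\kappa\|f\|,\qquad
\|V_{s,t}f\|_\mu\le\kappa\|f\|_\mu,\label{eq:V}\\
V_{r,t}\vphi=\vphi+\int_r^tV_{r,s}\mL_s\vphi\dd s\qquad(\vphi\in\mS).
\label{eq:forward}
\end{gather}
\end{lem}

\begin{proof}
By It\^o's formula in one direction and by differentiation in the other, the
problem is equivalent to
\[
f_s=U_{s,t}f+\int_s^tU_{s,r}K_rf_r\dd r.
\]
By \eqref{eq:U} and \eqref{eq:K}, the operators $U_{s,r}$ and $K_r$ are
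uniformly bounded for both $\|\cdot\|$ and $\|\cdot\|_\mu$. Picard iteration
therefore gives a unique bounded solution, together with \eqref{eq:V}. By
\eqref{eq:K}, the iteration also converges in $\mC^\infty$, uniformly in $(s,t)$.
The solution is thus continuous in $(s,t)$ with values in $\mC^\infty$, and this
remains true if the terminal value is $f=\mL_t\vphi$.

Let $g_r$ be the right-hand side of \eqref{eq:forward}. It is bounded for
$\|\cdot\|$, it satisfies $g_t=\vphi$, and
$\partial_rg_r=-\mL_r\vphi-\int_r^t\mL_rV_{r,s}\mL_s\vphi\dd s=-\mL_rg_r$. So
\eqref{eq:forward} follows from uniqueness.
\end{proof}

\subsection{The limit process}

\begin{proof}[Proof of Theorem \ref{th:main}(1)]
\emph{Existence.} Take $C$ and $Y$ indexed by $\mB$. Let $G$ be the isonormal
process on $L^2(\mathrm{d}r\,P_r)$, that is, the centered Gaussian process whose
covariance is the scalar product. We realize $C$, $Y$ and $G$ on the three
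factors of a product space, and put
$W_t(\vphi)=G(\mathbf 1_{r\le t}\,\vphi')$. For $f\in\mB$, define
\begin{equation}\label{eq:limit}
m_t(f)=C(V_{0,t}f),\qquad
\theta_t(f)=Y(V_{0,t}f)+G\big(\mathbf 1_{r\le t}\,(V_{r,t}f)'\big),\qquad
\eta=m+\theta.
\end{equation}
These variables are Gaussian and $\Gamma_i(f,f)\le\|f\|_\mu^2$, so \eqref{eq:V}
gives
\begin{equation}\label{eq:limbound}
\|m_t(f)\|_4+\|\theta_t(f)\|_4\le\kappa\|f\|_\mu.
\end{equation}
Insert \eqref{eq:forward} in \eqref{eq:limit}. The bounded linear maps $C$, $Y$
and $G$ commute with integrals, so for $\vphi\in\mS$ we have, in $L^4$,
\begin{equation}\label{eq:limeq}
m_t(\vphi)=C(\vphi)+\int_0^tm_s(\mL_s\vphi)\dd s,\qquad
\theta_t(\vphi)=Y(\vphi)+W_t(\vphi)+\int_0^t\theta_s(\mL_s\vphi)\dd s.
\end{equation}
Now $W$ satisfies \eqref{eq:kolm}, and by \eqref{eq:limbound} and
\eqref{eq:limeq} so do $m$ and $\theta$. We take their versions in $E$.

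It remains to check Definition~\ref{def:sol}. By \eqref{eq:fourier},
\eqref{eq:limbound} and the choice of $r_n$,
\[
\Big\|\sup_x\big|\cro{\eta_s}{(\chi_{n+1}-\chi_n)\,b(x,\cdot,\cdot)}\big|\Big\|_1
\le\kappa\sum_k\|(\chi_{n+1}-\chi_n)b_k\|_\mu\le\kappa\,2^{-n}.
\]
Integrating in $s$ and summing in $n$, we see that $b[\cdot,\eta_s]$ exists a.s.
Moreover $\|(1-\chi_n)K_s\vphi\|_\mu\to0$ uniformly in $s$, so that
\[
\int_0^t\eta_s(K_s\vphi)\dd s
=\lim_n\int_0^t\cro{\eta_s}{\chi_nK_s\vphi}\dd s
=\int_0^t\cro{P_s}{\vphi'\,b[\cdot,\eta_s]}\dd s\qquad\text{a.s.}
\]
Adding the two equations in \eqref{eq:limeq} gives \eqref{eq:weak} with
$z=X+W$, a.s.\ for each $(t,\vphi)$. By continuity and separability, it holds
a.s.\ for all $(t,\vphi)$ at once. By Fubini's theorem, for almost every $\om$
the process $m(\om)+\theta$ solves \eqref{eq:OU}.

\emph{Uniqueness.} Let $u$ solve \eqref{eq:weak} with $z=0$, and put
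$h_s=b[\cdot,u_s]$. For $\vphi\in\mC_c^\infty$, the functions
$\psi_s=U_{s,t}\vphi$ are supported in one compact set, because $U$ does not
move $w$. On this set, the $u_s$ are uniformly bounded distributions of finite
order (Banach--Steinhaus). So the product rule applies to $\cro{u_s}{\psi_s}$.
The terms containing $A_s$ cancel, and
\[
|\cro{u_t}{\vphi}|=\Big|\int_0^t\cro{P_s}{\psi_s'h_s}\dd s\Big|
\le\kappa\|\vphi\|\int_0^t\|h_s\|_\infty\dd s.
\]
Take $\vphi=\chi_nb(x,\cdot,\cdot)$, for which $\|\vphi\|\le\kappa$, and let
$n\to\infty$. This gives
$\|h_t\|_\infty\le\kappa\int_0^t\|h_s\|_\infty\dd s$ for almost every $t$. Hence
$h=0$, and then $u=0$. Uniqueness in law follows, since two solutions of
\eqref{eq:OU} can be coupled so as to have the same $(X,W)$.
\end{proof}

Thus $\mH(\om)$ is the law of $m(\om)+\theta$. It is a random element of
$\mM_1(E)$.

\subsection{Fluctuations in the quenched model}\label{sec:quenched}

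\subsubsection{Preliminary results}
For a bounded deterministic function $g_s(x,w)$, define
\[
M_t[g]=\frac1{\sqrt N}\sum_{j=1}^N\int_0^tg_s(x^{j,N}_s,\om_j)\dd B^j_s,\qquad
R_t[g]=\sum_k\int_0^t\cro{\eta^N_s}{b_k}\,\cro{\nu^N_s-P_s}{\tau_kg_s}\dd s.
\]
Let $s\mapsto f_s\in\mC^\infty$ be a $\mC^1$ path such that $f_s$, $f_s'$ and
$(\partial_s+\mL_s)f_s$ are bounded. The basic identity is
\begin{equation}\label{eq:ito}
\cro{\eta^N_t}{f_t}=\cro{\eta^N_0}{f_0}
+\int_0^t\cro{\eta^N_s}{(\partial_s+\mL_s)f_s}\dd s+M_t[f']+R_t[f'].
\end{equation}
To prove it, note that the drift in \eqref{eq:sde} is
$a_s+N^{-1/2}b[\cdot,\eta^N_s]$, while the drift in \eqref{eq:nonlin} is $a_s$.
Apply It\^o's formula to both equations and subtract. The finite variation part
of $\cro{\eta^N_s}{f_s}$ has density
\[
\cro{\eta^N_s}{(\partial_s+A_s)f_s}+\cro{\nu^N_s}{f_s'\,b[\cdot,\eta^N_s]}.
\]
In the last term, write $\nu^N_s=P_s+(\nu^N_s-P_s)$. The first part equals
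$\cro{\eta^N_s}{K_sf_s}$, and the second gives $R[f']$ by \eqref{eq:fourier}.

Let $\rho_N(s)=\sum_k\|\cro{\eta^N_s}{b_k}\|_4$. This function is bounded for
each $N$, since $\rho_N\le2\sqrt N\sum_k\|b_k\|$. We have
\begin{equation}\label{eq:three}
\begin{gathered}
\|\cro{\eta^N_0}{f}\|_4\le\kappa\|f\|,\qquad
\|M_t[g]-M_s[g]\|_4\le\kappa\|g\|_\infty|t-s|^{1/2},\\
\|R_t[g]-R_s[g]\|_4\le2\|g\|_\infty\int_s^t\rho_N(r)\dd r.
\end{gathered}
\end{equation}
The first bound is the fourth moment of a normalized sum of bounded, centered,
i.i.d.\ variables. The second is the Burkholder--Davis--Gundy inequality. The
third uses only $|\cro{\nu^N_r-P_r}{\tau_kg_r}|\le2\|g\|_\infty$.

\begin{prop}\label{prop:key}
Let $t\le T$.
\begin{enumerate}
\item For $f\in\mB$, $\ \|\cro{\eta^N_t}{f}\|_4\le\kappa\|f\|$. In particular
$\rho_N\le\kappa$.
\item For bounded $g\in\mC^\infty$, $\ \cro{\nu^N_t-P_t}{g}\to0$ in $L^2$.
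\item For $f\in\mB$ and $f_s=V_{s,t}f$,
$\ \cro{\eta^N_t}{f}-\cro{\eta^N_0}{f_0}-M_t[f']\to0$ in $L^1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) With $f_s=V_{s,t}f$, the integral in \eqref{eq:ito} vanishes. By
\eqref{eq:V} and \eqref{eq:three},
\[
\|\cro{\eta^N_t}{f}\|_4\le\kappa\|f\|\Big(1+\int_0^t\rho_N(s)\dd s\Big).
\]
Take $f=b_k$ and sum over $k$ to get
$\rho_N(t)\le\kappa(1+\int_0^t\rho_N)$. Gronwall's lemma gives
$\rho_N\le\kappa$, and (1) follows.

(2) Apply (1) to $\chi_ng$. Since the $\om_j$ have law $\mu$,
\[
\|\cro{\nu^N_t-P_t}{g}\|_1\le\kappa N^{-1/2}\|\chi_ng\|+2\cdot4^{-n}\|g\|_\infty.
\]
Let $N\to\infty$, then $n\to\infty$. The variables are bounded, so they also
converge in $L^2$.

(3) The difference equals $R_t[f']$. By the Cauchy--Schwarz inequality and (1),
\[
\|R_t[f']\|_1\le\kappa\sum_k\|b_k\|\int_0^t
\|\cro{\nu^N_s-P_s}{\tau_kf_s'}\|_2\dd s.
\]
This tends to $0$ by (2) and dominated convergence.
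\end{proof}

\subsubsection{Tightness of the fluctuations process}

\begin{prop}\label{prop:tight}
The random variables $\mH_N$ form a tight sequence in $\mM_1(E)$.
\end{prop}

\begin{proof}
Take $f_s\equiv\vphi\in\mS$ in \eqref{eq:ito}. By Proposition~\ref{prop:key}(1),
applied to $\mL_s\vphi$, and by \eqref{eq:three}, the process $\eta^N$ satisfies
\eqref{eq:kolm} uniformly in $N$. By Lemma~\ref{lem:paths}, $\mH_N$ is carried
by $E$ and
\[
\sup_N\bbE\int F\dd\mH_N=\sup_N\|F(\eta^N)\|_1<\infty.
\]
The sets $\{H\in\mM_1(E):\int F\dd H\le R\}$ are compact by Prokhorov's theorem,
and Markov's inequality concludes.
\end{proof}

\subsubsection{Identification of the limit}
Consider the linear forms $\ell(u)=\sum_l\cro{u_{t_l}}{\vphi_l}$ on $E$, where
the sum is finite and $\vphi_l\in\mS$. They generate the Borel $\sigma$-field of
$E$. Hence $H\in\mM_1(E)$ is determined by the numbers
$\widehat H(\ell)=\int e^{\ii\ell}\dd H$. To each $\ell$ we associate
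\begin{gather*}
f_\ell=\sum_lV_{0,t_l}\vphi_l,\qquad
g_s=\sum_l\mathbf 1_{s\le t_l}\,(V_{s,t_l}\vphi_l)',\\
Q=\int_0^T\cro{P_s}{g_s^2}\dd s,\qquad
\sigma_\ell^2=\Gamma_1(f_\ell,f_\ell)+Q.
\end{gather*}
By \eqref{eq:limit}, $\ell(\eta)=C(f_\ell)+Y(f_\ell)+G(g)$, and therefore
\begin{equation}\label{eq:charlim}
\widehat\mH(\ell)=\exp\big(\ii C(f_\ell)-\sigma_\ell^2/2\big).
\end{equation}
The same formula holds approximately for $\mH_N$, with $C$ replaced by
\[
C^N(f)=\frac1{\sqrt N}\sum_{j=1}^N\Big(\bar f(\om_j)-\int\bar f\dd\mu\Big).
\]

\begin{prop}\label{prop:char}
For every $\ell$,
$\ \bbE\,\big|\widehat\mH_N(\ell)-\exp\big(\ii C^N(f_\ell)-\sigma_\ell^2/2\big)\big|\to0$.
\end{prop}

\begin{proof}
Write $f=f_\ell$ and $M=M_T[g]$. By Proposition~\ref{prop:key}(3),
$\ell(\eta^N)-\cro{\eta^N_0}{f}-M\to0$ in $L^1$. The bracket
$Q_N=\int_0^T\cro{\nu^N_s}{g_s^2}\dd s$ of $M$ is at most $T\|g\|_\infty^2$, and
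it tends to $Q$ in $L^1$ by Proposition~\ref{prop:key}(2). Consequently
\[
e^{\ii\ell(\eta^N)}-e^{-Q/2}\,e^{\ii\cro{\eta^N_0}{f}}\,e^{\ii M+Q_N/2}
\longrightarrow0\qquad\text{in }L^1.
\]
The last factor is the terminal value of a bounded exponential martingale. Its
conditional expectation given the disorder and the initial positions is thus
$1$. Applying $\bE$, we obtain
\[
\bbE\,\big|\widehat\mH_N(\ell)-e^{-Q/2}\,\bE e^{\ii\cro{\eta^N_0}{f}}\big|\to0.
\]
Next,
$\cro{\eta^N_0}{f}=C^N(f)+N^{-1/2}\sum_j\big(f(\xi^j,\om_j)-\bar f(\om_j)\big)$.
At fixed disorder, the terms of the sum are independent, centered and bounded.
With $v(w)=\Var_\lambda f(\cdot,w)$, this gives
\[
\bE e^{\ii\cro{\eta^N_0}{f}}
=e^{\ii C^N(f)}\prod_{j=1}^N\Big(1-\frac{v(\om_j)}{2N}+O(N^{-3/2})\Big),
\]
where the errors are uniform in the disorder. The product has modulus at most
$1$. By the law of large numbers, it converges a.s.\ to
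$\exp(-\frac12\int v\dd\mu)=\exp(-\frac12\Gamma_1(f,f))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(2)]
Fix $\ell_1,\dots,\ell_n$, and put $f=\sum_kf_{\ell_k}$ and
$\sigma^2=\sum_k\sigma^2_{\ell_k}$. By the classical central limit theorem,
$C^N(f)$ converges in law to $C(f)$. Proposition~\ref{prop:char} and
\eqref{eq:charlim} then give
\[
\bbE\prod_{k=1}^n\widehat\mH_N(\ell_k)
=e^{-\sigma^2/2}\,\bbE e^{\ii C^N(f)}+o(1)
\longrightarrow e^{-\sigma^2/2}\,\bbE e^{\ii C(f)}
=\bbE\prod_{k=1}^n\widehat\mH(\ell_k).
\]
The functions $H\mapsto\prod_k\widehat H(\ell_k)$ span an algebra of bounded
continuous functions on the Polish space $\mM_1(E)$. This algebra contains the
constants, is stable under conjugation and separates points. Two probability
measures on a Polish space that agree on such an algebra are equal
\cite[Chapter~3, Theorem~4.5(a)]{EK}. So every limit point of the laws of
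$\mH_N$ is the law of $\mH$. By Proposition~\ref{prop:tight}, $\mH_N$ converges
in law to $\mH$ in $\mM_1(E)$. The injection of $E$ induces a continuous map
from $\mM_1(E)$ to $\mM_1(\mC([0,T],\mS'))$, and the theorem follows.
\end{proof}

\end{document}
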